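\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kd}{\mathrm{K}(d)}
\newcommand{\cl}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of asymptotic normality of wavelet estimators]
{A short proof of the asymptotic normality of wavelet estimators of the memory parameter for linear processes}
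\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roueff and Taqqu proved a central limit theorem for the empirical scalogram of a linear process with memory parameter $d$, and deduced that the log-regression and Whittle wavelet estimators of $d$ are asymptotically normal. We give a short, self-contained proof of these results, with the same hypotheses and the same limit variances. A weighted sum of the scalogram, over any number of scales, is a single quadratic form in the innovations. One elementary sampling inequality shows that its matrix has a small operator norm, a small diagonal and a convergent Hilbert--Schmidt norm. Lindeberg's replacement argument then gives normality. For the Whittle estimator, monotonicity of the score takes the place of the consistency analysis and removes a logarithmic restriction on the lowest scale.
\end{abstract}

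\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X_t,\,t\in\Z\}$ be a real process, possibly non-stationary, and write $[\Delta X]_t=X_t-X_{t-1}$. We work in the setting of Roueff and Taqqu~\cite{RT}.

\begin{definition}[$M(d)$ processes]
Let $d\in\R$ and let $f^*\geq0$ be an even function on $(-\pi,\pi)$, continuous and positive at $0$. Put
\[
f(\lambda)\eqdef|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda).
\]
We call $X$ an \emph{$M(d)$ process with short-range spectral density $f^*$} if, for each non-negative integer $k>d-1/2$, the process $\Delta^kX$ is weakly stationary with spectral density $|1-\rme^{-\rmi\lambda}|^{2k}f(\lambda)$.
\end{definition}

Two assumptions will be used. The first serves only to control the bias of the estimators.

\begin{assumption}\label{as:beta}
For some $\beta\in(0,2]$, $f^*(\lambda)=f^*(0)+O(|\lambda|^\beta)$ as $\lambda\to0$.
\end{assumption}

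\begin{assumption}\label{as:linear}
For some integer $K\geq0$ and some real sequence $a\in\ell^2(\Z)$,
\[
[\Delta^KX]_k=\sum_{t\in\Z}a(k-t)\,\xi_t ,
\]
where the $\xi_t$ are i.i.d.\ real variables with $\E\xi_0=0$, $\E\xi_0^2=1$ and $\E\xi_0^4<\infty$.
\end{assumption}

Wavelet estimators of $d$ are functions of the empirical variances of the wavelet coefficients, which form the empirical scalogram. For Gaussian $X$, their asymptotic normality is due to Moulines, Roueff and Taqqu~\cite{MRTb,MRTc}. The linear case is the subject of~\cite{RT}. The main result there is a central limit theorem for the scalogram, in a joint form and in a weighted form (Theorems~2 and~3), which is then applied to two estimators (Theorems~4 and~5). Our aim is a simpler proof of these four theorems. They carry the same numbers below as in the arXiv version of~\cite{RT}.

The proof in~\cite{RT} rests on the limit theorems for decimated linear arrays of the companion paper~\cite{RTa}, which are obtained by approximation with $m$-dependent arrays. To apply them, $\ell+1$ scales are rearranged into a stationary vector of dimension $2^{\ell+1}-1$, whose limit covariance must then be converted back. A second approximation argument reaches an unbounded number of scales, and the Whittle estimator also needs the consistency theory of~\cite{MRTc}. The multivariate extension by Gannaz~\cite{Gan} also goes through~\cite{RTa}. Bardet and Bibi~\cite{BB} treat an undecimated scalogram, for stationary $X$ with symmetric innovations.

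We use none of these steps. We write the whole weighted scalogram as one quadratic form in the $\xi_t$. Such a form is nearly Gaussian when its matrix is small in operator norm. This principle is classical, see~\cite{Rot,deJ,GT,BGK}, and we prove the version that we need. It is applied to periodograms in~\cite{GK}, and its Gaussian case underlies~\cite{MRTb,MRTc}. What we add is the observation that all three facts needed about the matrix of the scalogram follow from one inequality, Lemma~\ref{lem:sampling}. The kernels are never localized in time, so the phase of their transfer function, on which nothing is assumed, plays no role. Adding scales amounts to adding matrices. The proofs use only textbook analysis and probability, and references are given for credit only.

Section~\ref{sec:def} fixes the wavelet notation. The central limit theorem for the scalogram is proved in Section~\ref{sec:clt}. Sections~\ref{sec:reg} and~\ref{sec:whittle} treat the log-regression and Whittle estimators. The appendix proves a known estimate on the wavelet filters.

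\section{The empirical scalogram and the wavelet filters}\label{sec:def}

Let $\phi$ and $\psi$ be real integrable functions, supported in $[-T,0]$ and $[0,T]$ respectively, where $T\geq1$ is an integer. Write $\hat\phi(x)=\int\phi(t)\rme^{-\rmi xt}\,\rmd t$, and similarly for $\hat\psi$. Throughout the paper we suppose that, for some $\alpha>1$ and some positive integer $M$,
\begin{enumerate}[(W-1)]
\item $\int\phi=1$ and $\int\psi^2=1$;
\item $\sup_x|\hat\psi(x)|(1+|x|)^\alpha<\infty$;
\item $\int t^m\psi(t)\,\rmd t=0$ for $0\leq m<M$;
\item $\sum_kk^m\phi(\cdot-k)$ is a polynomial of degree $m$ for $0\leq m<M$.
\end{enumerate}
The wavelet coefficient of $X$ at scale $j\geq0$ and position $k\in\Z$ is
\[
W_{j,k}\eqdef2^{-j/2}\int\sum_lX_l\,\phi(t-l)\,\psi(2^{-j}t-k)\,\rmd t=\sum_lh_{j,2^jk-l}\,X_l ,
\]
where $h_{j,l}\eqdef2^{-j/2}\int\phi(t+l)\psi(2^{-j}t)\,\rmd t$. The sample $X_1,\dots,X_n$ determines $W_{j,k}$ for $0\leq k<n_j$, where
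\[
n_j\eqdef\lfloor2^{-j}(n-T+1)\rfloor-T+1 .
\]
Let $J\eqdef\max\{j:\,n_j\geq1\}$. Since $n2^{-j}-2T\leq n_j\leq n2^{-j}$, we have
\begin{equation}\label{eq:nj}
1\leq\frac{n2^{-j}}{n_j}\leq1+\frac{2T}{n_j}\leq1+2T,\qquad0\leq j\leq J .
\end{equation}

\begin{definition}
The \emph{scalogram} and the \emph{empirical scalogram} are
\[
\sigma_j^2\eqdef\E W_{j,0}^2\qquad\text{and}\qquad
\hat\sigma_j^2\eqdef\frac1{n_j}\sum_{k=0}^{n_j-1}W_{j,k}^2 ,
\]
with $\hat\sigma_j^2=0$ for $j>J$.
\end{definition}

The letter $C$ denotes a constant which may depend on the process and on the wavelets, but not on $n$ or $j$. All we need to know about the trigonometric polynomials $H_j(\lambda)\eqdef\sum_lh_{j,l}\rme^{-\rmi\lambda l}$ is the following form of \cite[Proposition~3]{MRTa}, proved in the appendix.

\begin{lemma}\label{lem:filter}
Let $\omega(x)\eqdef|x|^M(1+|x|)^{-\alpha-M}$. Then $|\hat\psi|\leq C\omega$ and, for $j\geq0$ and $|x|\leq2^j\pi$,
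\begin{equation}\label{eq:filter}
\Big|2^{-j/2}H_j(2^{-j}x)-\hat\phi(2^{-j}x)\overline{\hat\psi(x)}\Big|
\leq C\,\{2^{-j}(1+|x|)\}^{\alpha+M}\,\omega(x).
\end{equation}
In particular, $|2^{-j/2}H_j(2^{-j}x)|\leq C\omega(x)$ on this range, and $2^{-j/2}H_j(2^{-j}x)\to\overline{\hat\psi(x)}$ for each $x$ as $j\to\infty$.
\end{lemma}

The limit variances involve the following quantities from~\cite{MRTa}. For $1/2-\alpha<d\leq M$ and integers $v\geq0$, with $\lambda_p\eqdef\lambda+2\pi p$, set
\begin{gather*}
\mathbf e_v(x)\eqdef2^{-v/2}\big(\rme^{-\rmi m2^{-v}x}\big)_{0\leq m<2^v},\\
\mathbf D_{\infty,v}(\lambda)\eqdef\sum_{p\in\Z}|\lambda_p|^{-2d}\,\mathbf e_v(\lambda_p)\,
\overline{\hat\psi(\lambda_p)}\,\hat\psi(2^{-v}\lambda_p),\\
\mathrm I_v(d)\eqdef\int_{-\pi}^\pi|\mathbf D_{\infty,v}(\lambda)|^2\,\rmd\lambda,\qquad
\Kd\eqdef\int_\R|x|^{-2d}|\hat\psi(x)|^2\,\rmd x\in(0,\infty).
\end{gather*}
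Here $|\cdot|$ is the Euclidean norm.

\section{Weak convergence of the empirical scalogram}\label{sec:clt}

We begin with the probabilistic tool. For real, possibly infinite, matrices, $\|A\|$ is the operator norm on $\ell^2$, $\langle A,B\rangle=\sum_{s,t}A_{st}B_{st}$, $\|A\|_2^2=\langle A,A\rangle$, and $\diag A$ is the diagonal part of $A$. Recall that $\|A\|\leq\|A\|_2$ and $\|AB\|_2\leq\|A\|\,\|B\|_2$. For a symmetric matrix $(A_{st})_{s,t\in\Z}$ with $\|A\|_2<\infty$, and $\xi$ as in Assumption~\ref{as:linear}, put
\[
Q(A)\eqdef\sum_{s,t}A_{st}\,(\xi_s\xi_t-\one_{s=t}).
\]
The variables $\xi_s\xi_t-\one_{s=t}$, $s\leq t$, are orthogonal with bounded variances. Hence the series converges in $L^2$ and
\begin{equation}\label{eq:L2}
\E\,Q(A)^2\leq C\|A\|_2^2 .
\end{equation}
Truncating a vector $y\in\ell^2$ shows that $Q(yy^\top)=(\sum_ty_t\xi_t)^2-\|y\|^2$.

\begin{theorem}\label{thm:qf}
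With a constant $C$ depending only on $\E\xi_0^4$,
\[
\Big|\E\,\rme^{\rmi Q(A)}-\rme^{-\|A\|_2^2}\Big|\leq C\big(\|A\|\,\|A\|_2^2+\|\diag A\|_2\big).
\]
\end{theorem}

\begin{remark}
This is a version of a known criterion, see \cite[Theorem~2.1]{BGK}. The comparison with Gaussian innovations used in the proof is that of~\cite{Rot,GT,NPR}, carried out by Lindeberg's method.
\end{remark}

\begin{proof}
Restricting $A$ to $\{-m,\dots,m\}^2$ increases none of the norms, so by~\eqref{eq:L2} we may assume that $A$ is finite. If two variables $Z$ and $Z'$ share their first two moments, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\E\,\rme^{\rmi\theta Z}-\E\,\rme^{\rmi\theta Z'}|\leq|\theta|^3\,(\E|Z|^3+\E|Z'|^3),\qquad\theta\in\R .
\end{equation}
Let $\zeta_t$ be i.i.d.\ $\calN(0,1)$ variables independent of $\xi$, and let $Q'(A)$ be the form built on $\zeta$. If the $\mu_i$ are the eigenvalues of $A$, then $Q'(A)$ has the law of $\sum_i\mu_i(\zeta_i^2-1)$. Apply~\eqref{eq:taylor} to each factor of its characteristic function, with $Z=\zeta_0^2-1$ and $Z'=\sqrt2\,\zeta_0$. This gives
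\[
\Big|\E\,\rme^{\rmi Q'(A)}-\rme^{-\|A\|_2^2}\Big|\leq C\sum_i|\mu_i|^3\leq C\|A\|\,\|A\|_2^2 .
\]

It remains to compare $\E\,\rme^{\rmi Q(A)}$ with $\E\,\rme^{\rmi Q'(A)}$. By~\eqref{eq:L2}, deleting the diagonal of $A$ changes each of them by at most $C\|\diag A\|_2$. After this deletion, replace the $\xi_t$ by the $\zeta_t$ one at a time. At step $t$ the form changes from $G_0+2\xi_tG_1$ to $G_0+2\zeta_tG_1$. Here $(G_0,G_1)$ is independent of $(\xi_t,\zeta_t)$, and $G_1=\sum_{s\neq t}A_{st}\xi'_s$, each $\xi'_s$ being $\xi_s$ or $\zeta_s$. Let $m_t\leq\|A\|$ be the norm of column $t$ of $A$. Expanding the fourth power gives $\E G_1^4\leq Cm_t^4$. By~\eqref{eq:taylor}, applied conditionally on $(G_0,G_1)$, step $t$ costs at most $C\,\E|G_1|^3\leq Cm_t^3$. Finally, $\sum_tm_t^3\leq\|A\|\,\|A\|_2^2$.
\end{proof}

We now state the two forms of the main result. From here on, $L=L(n)$ is a scale index and
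\[
N\eqdef n2^{-L}.
\]

\begin{theorem}\label{thm:joint}
Let $X$ be an $M(d)$ process satisfying Assumption~\ref{as:linear}, with
\[
1/2-\alpha<d\leq M\qquad\text{and}\qquad K\leq M .
\]
Suppose that $L\to\infty$ and $N\to\infty$ as $n\to\infty$, and that
\begin{equation}\label{eq:either}
\text{either $f^*$ is bounded,}\qquad\text{or}\qquad N^{1/2}\,2^{L(1-2\alpha-2d)}\to0 .
\end{equation}
Then the finite-dimensional distributions of $\{\sqrt N\,2^{-2Ld}(\hat\sigma^2_{L+u}-\sigma^2_{L+u}),\,u\geq0\}$ converge to those of a centered Gaussian process with covariance
\[
\Lambda_{u,u'}\eqdef4\pi f^*(0)^2\,2^{4d(u\vee u')+u\wedge u'}\,\mathrm I_{|u-u'|}(d).
\]
\end{theorem}

\begin{theorem}\label{thm:weighted}
Let $w_u(n)$ be real weights such that $w_u(n)\to w_u$ for each $u\geq0$ and
\begin{equation}\label{eq:weights}
\sum_{u\geq0}\sup_n|w_u(n)|\,2^{(1/2+2d)u}<\infty .
\end{equation}
If the hypotheses of Theorem~\ref{thm:joint} hold, then
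\begin{equation}\label{eq:main}
\sqrt N\,2^{-2Ld}\sum_{u=0}^{J-L}w_u(n)\,(\hat\sigma^2_{L+u}-\sigma^2_{L+u})
\cl\calN\Big(0,\sum_{u,u'\geq0}w_u\Lambda_{u,u'}w_{u'}\Big),
\end{equation}
where $\cl$ is convergence in law and the double series converges absolutely.
\end{theorem}

Both theorems are proved at the end of this section. We first write down the matrices to which Theorem~\ref{thm:qf} will be applied.

For $y\in\ell^2(\Z)$ let $y^*(\lambda)\eqdef(2\pi)^{-1/2}\sum_ty(t)\rme^{-\rmi\lambda t}$. Computing the spectral density of $\Delta^MX$ from Assumption~\ref{as:linear} shows that $(1-\rme^{-\rmi\lambda})^{-K}a^*(\lambda)=\chi(\lambda)\sqrt{f(\lambda)}$ almost everywhere, for some function $\chi$ of modulus one. By Lemma~\ref{lem:filter}, $H_j$ vanishes at $0$ to order at least $M\geq K$, so it is divisible by $(1-\rme^{-\rmi\lambda})^K$. Thus $W_{j,k}$ is obtained by applying a finite filter to $\Delta^KX$, and
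\begin{equation}\label{eq:repr}
2^{-jd}\,W_{j,k}=\sum_ta_j(2^jk-t)\,\xi_t,\qquad a_j^*=2^{-jd}\chi H_j\sqrt f .
\end{equation}

Choose $\varepsilon\in(0,\pi]$ such that $f^*$ is bounded on $(-\varepsilon,\varepsilon)$, with $\varepsilon=\pi$ if $f^*$ is bounded. As in~\cite{MRTc,RTa}, split $a_j=b_j+c_j$ into low and high frequencies: $b_j^*\eqdef a_j^*\one_{(-\varepsilon,\varepsilon)}$. Both parts are real sequences. We have
\begin{equation}\label{eq:gdef}
b_j^*(\lambda)=2^{j/2}g_j(2^j\lambda)\chi(\lambda),\quad\text{where}\quad
g_j(x)\eqdef2^{-j(d+1/2)}\big(H_j\sqrt f\,\big)(2^{-j}x)\,\one_{|x|<2^j\varepsilon}.
\end{equation}
Put $\delta\eqdef\alpha+d>1/2$. For $0<|x|<2^j\varepsilon$, the factor $2^{-jd}\sqrt{f(2^{-j}x)}$ is at most $C|x|^{-d}$, and it tends to $\sqrt{f^*(0)}\,|x|^{-d}$ as $j\to\infty$. Since $d\leq M$, Lemma~\ref{lem:filter} gives, for $x\neq0$,
\begin{equation}\label{eq:g}
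|g_j(x)|\leq C(1+|x|)^{-\delta},\qquad
g_j(x)\to g(x)\eqdef\sqrt{f^*(0)}\,|x|^{-d}\,\overline{\hat\psi(x)} .
\end{equation}
On $\varepsilon\leq|\lambda|<\pi$, the same lemma gives $|H_j(\lambda)|^2\leq C2^{j(1-2\alpha)}$, and $f$ is integrable there because $\Delta^MX$ has finite variance. Hence
\begin{equation}\label{eq:c}
\|c_j\|^2\leq C\,2^{j(1-2\delta)} .
\end{equation}

For $j\leq J$, let $P_j$ and $R_j$ be the matrices with entries $b_j(2^jk-t)$ and $c_j(2^jk-t)$, with rows $0\leq k<n_j$ and columns $t\in\Z$. Set
\[
A_j\eqdef n_j^{-1/2}(P_j+R_j)^\top(P_j+R_j),\qquad B_j\eqdef n_j^{-1/2}P_j^\top P_j .
\]
By~\eqref{eq:repr},
\begin{equation}\label{eq:QA}
n_j^{1/2}\,2^{-2jd}\,(\hat\sigma_j^2-\sigma_j^2)=Q(A_j).
\end{equation}

The next lemma is the Fourier form of the standard bound on the integer samples of a function in a Sobolev space of order greater than $1/2$.

\begin{lemma}\label{lem:sampling}
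Let $\nu>1$. For every scalar or vector-valued function $F$ for which the right-hand side is finite,
\[
\sum_{k\in\Z}\Big|\int_\R F(x)\rme^{-\rmi kx}\,\rmd x\Big|^2
=2\pi\int_{-\pi}^\pi\Big|\sum_pF(\lambda_p)\Big|^2\rmd\lambda
\leq C_\nu\int_\R|F(x)|^2(1+|x|)^\nu\,\rmd x .
\]
\end{lemma}

\begin{proof}
The inequality follows from the Cauchy--Schwarz inequality in $p$, since $\sum_p(1+|\lambda_p|)^{-\nu}$ is bounded. Likewise $F$ is integrable, and the equality is Parseval's identity for its periodization.
\end{proof}

\begin{lemma}\label{lem:matrices}
Under the hypotheses of Theorem~\ref{thm:joint}, the following hold.
\begin{enumerate}[(i)]
\item There is a sequence $\theta_j\to0$, not depending on $n$, such that for $0\leq j\leq J$,
\[
\|B_j\|\leq Cn_j^{-1/2},\qquad\|B_j\|_2\leq C,\qquad\|\diag B_j\|_2^2\leq C\theta_j .
\]
\item $\max_{L\leq j\leq J}\|A_j-B_j\|_2\to0$ as $n\to\infty$.
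\item For fixed $u,u'\geq0$, $2\langle B_{L+u},B_{L+u'}\rangle\to2^{-(1/2+2d)(u+u')}\Lambda_{u,u'}$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu\in(1,2\delta)$.

(i) For $y\in\ell^2$, by~\eqref{eq:gdef},
\[
(P_jy)_k=\int_{-\pi}^\pi b_j^*(\lambda)y^*(\lambda)\rme^{\rmi2^jk\lambda}\,\rmd\lambda
=\int_\R2^{-j/2}g_j(x)\,(\chi y^*)(2^{-j}x)\,\rme^{\rmi kx}\,\rmd x .
\]
Lemma~\ref{lem:sampling} and~\eqref{eq:g} therefore give
\begin{equation}\label{eq:key}
\|P_jy\|^2\leq C\int_{-\pi}^\pi(1+2^j|\lambda|)^{\nu-2\delta}\,|y^*(\lambda)|^2\,\rmd\lambda .
\end{equation}
The weight in this integral is at most $1$, so $\|P_j\|\leq C$. As $P_j$ has $n_j$ rows, $\|P_j\|_2^2\leq Cn_j$. The first two bounds follow. Now let $y$ be a coordinate vector, so that $|y^*|^2=1/(2\pi)$. Then~\eqref{eq:key} says that each diagonal entry of $P_j^\top P_j$ is at most $C\theta_j$, where
\[
\theta_j\eqdef\int_{-\pi}^\pi(1+2^j|\lambda|)^{\nu-2\delta}\,\rmd\lambda\to0 .
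\]
These entries are non-negative and their sum is $\|P_j\|_2^2\leq Cn_j$. The sum of their squares is thus at most $Cn_j\theta_j$, which is the third bound.

(ii) If $f^*$ is bounded, then $R_j=0$. Otherwise, use $\|R_j\|_2^2=n_j\|c_j\|^2$ and~\eqref{eq:c} to get, for $L\leq j\leq J$,
\[
\|A_j-B_j\|_2\leq n_j^{-1/2}\big(2\|P_j\|\,\|R_j\|_2+\|R_j\|_2^2\big)
\leq C\,2^{L(1/2-\delta)}+CN^{1/2}\,2^{L(1-2\delta)} .
\]
This tends to $0$ by~\eqref{eq:either}.

(iii) By symmetry, assume that $v\eqdef u'-u\geq0$, and let $j=L+u'$. By Parseval's identity and~\eqref{eq:gdef}, in which $\chi$ cancels against $\overline\chi$, the entry $(k,k')$ of $P_jP_{j-v}^\top$ is $r_j(k'-2^vk)$, where
\[
r_j(m)\eqdef2^{-v/2}\int_\R g_j(x)\,\overline{g_{j-v}(2^{-v}x)}\,\rme^{-\rmi m2^{-v}x}\,\rmd x .
\]
Hence
\begin{equation}\label{eq:inner}
\langle B_j,B_{j-v}\rangle=\frac{\|P_jP_{j-v}^\top\|_2^2}{(n_jn_{j-v})^{1/2}}
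=\Big(\frac{n_j}{n_{j-v}}\Big)^{1/2}\sum_{m\in\Z}q_n(m)\,r_j(m)^2 ,
\end{equation}
where $q_n(m)\in[0,1]$ is the proportion of $k\in\{0,\dots,n_j-1\}$ with $0\leq m+2^vk<n_{j-v}$. Since $n_{j-v}\sim2^vn_j\to\infty$, we have $q_n(m)\to1$ for each $m$.

The block $(r_j(2^vk+m))_{0\leq m<2^v}$ equals $\int F_j(x)\rme^{-\rmi kx}\,\rmd x$, with
\[
F_j(x)\eqdef\mathbf e_v(x)\,g_j(x)\,\overline{g_{j-v}(2^{-v}x)} .
\]
Define $r$ and $F$ in the same way, with $g$ in place of $g_j$ and $g_{j-v}$. By~\eqref{eq:g}, $F_j\to F$ almost everywhere and $|F_j(x)|\leq C_v(1+|x|)^{-2\delta}$. As $\nu-4\delta<-1$, Lemma~\ref{lem:sampling} applied to $F_j-F$ and dominated convergence give $r_j\to r$ in $\ell^2$. The periodization of $F$ is $f^*(0)2^{vd}\,\mathbf D_{\infty,v}$, so the same lemma gives $\|r\|^2=2\pi f^*(0)^22^{2vd}\,\mathrm I_v(d)$. By~\eqref{eq:inner},
\[
2\langle B_j,B_{j-v}\rangle\to2\cdot2^{-v/2}\|r\|^2=4\pi f^*(0)^2\,2^{(2d-1/2)v}\,\mathrm I_v(d),
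\]
which is the stated limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:joint} and~\ref{thm:weighted}]
For $0\leq u\leq J-L$ let $\gamma_u(n)\eqdef w_u(n)\,2^{2ud}(N/n_{L+u})^{1/2}$, and put
\[
A\eqdef\sum_{u=0}^{J-L}\gamma_u(n)A_{L+u},\qquad B\eqdef\sum_{u=0}^{J-L}\gamma_u(n)B_{L+u}.
\]
By~\eqref{eq:QA}, the left-hand side of~\eqref{eq:main} is $Q(A)$. For each fixed $u$ we have $n_{L+u}\to\infty$. By~\eqref{eq:nj} and~\eqref{eq:weights},
\[
\gamma_u(n)\to w_u2^{(1/2+2d)u}\qquad\text{and}\qquad\sum_u\sup_n|\gamma_u(n)|<\infty .
\]
Lemma~\ref{lem:matrices}(ii) gives $\|A-B\|_2\to0$, so $Q(A)-Q(B)\to0$ in $L^2$. Since $\|B_j\|_2\leq C$, parts (i) and (iii) of the lemma can be summed over the scales by dominated convergence. This yields
\[
\|B\|\to0,\qquad\|\diag B\|_2\to0,\qquad2\|B\|_2^2\to\sum_{u,u'\geq0}w_u\Lambda_{u,u'}w_{u'},
\]
with an absolutely convergent series. Theorem~\ref{thm:qf}, applied to $\theta B$ for each $\theta\in\R$, now gives~\eqref{eq:main}. Theorem~\ref{thm:joint} is the case of finitely many non-zero weights, by the Cram\'er--Wold device.
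\end{proof}

\section{The log-regression estimator of the memory parameter}\label{sec:reg}

Fix an integer $\ell\geq1$ and weights $\mathbf w=(w_0,\dots,w_\ell)$ such that
\begin{equation}\label{eq:regw}
\sum_{u=0}^\ell w_u=0,\qquad2\log(2)\sum_{u=0}^\ell u\,w_u=1 .
\end{equation}
The log-regression estimator is $\hat d_n\eqdef\sum_{u=0}^\ell w_u\log\hat\sigma^2_{L+u}$. Its limit variance is expressed through
\[
\mathbf V_{u,u'}\eqdef\frac{2^{-2d(u+u')}\Lambda_{u,u'}}{f^*(0)^2\,\Kd^2}
=\frac{4\pi\,2^{2d|u-u'|}\,2^{u\wedge u'}}{\Kd^2}\;\mathrm I_{|u-u'|}(d).
\]

\begin{theorem}\label{thm:reg}
Let $X$ be an $M(d)$ process satisfying Assumptions~\ref{as:beta} and~\ref{as:linear}, with
\[
(1+\beta)/2-\alpha<d\leq M\qquad\text{and}\qquad K\leq M .
\]
Suppose that $N\to\infty$ and $n2^{-(1+2\beta)L}\to0$. Then
\[
\sqrt N\,(\hat d_n-d)\cl\calN\Big(0,\sum_{u,u'=0}^\ell w_u\mathbf V_{u,u'}w_{u'}\Big).
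\]
\end{theorem}

We first remove the bias from Theorem~\ref{thm:weighted}, in a form which serves for both estimators. The bound~\eqref{eq:bias} in the proof is known from~\cite{MRTa,MRTc}. Let
\[
Y_u\eqdef\frac{2^{-2(L+u)d}\,\hat\sigma^2_{L+u}}{f^*(0)\,\Kd} .
\]

\begin{lemma}\label{lem:unbiased}
Let $X$ and $L$ be as in Theorem~\ref{thm:reg}. For any real weights such that $w_u(n)\to w_u$ for each $u$ and $\sum_u\sup_n|w_u(n)|2^{u/2}<\infty$,
\[
\sqrt N\sum_{u=0}^{J-L}w_u(n)\,(Y_u-1)\cl\calN\Big(0,\sum_{u,u'\geq0}w_u\mathbf V_{u,u'}w_{u'}\Big).
\]
\end{lemma}

\begin{proof}
The hypotheses say that $2\delta>1+\beta$ and $\sqrt N\,2^{-\beta L}\to0$. Hence $L\to\infty$ and~\eqref{eq:either} holds. Theorem~\ref{thm:weighted} gives the result with $\E Y_u$ in place of $1$, so it is enough to show that
\begin{equation}\label{eq:bias}
\big|2^{-2jd}\sigma_j^2-f^*(0)\Kd\big|\leq C\,2^{-\beta j}.
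\end{equation}
Let $\tau=2^{-j}(1+|x|)$. The function $|\hat\phi|^2$ is smooth and even, so $|\hat\phi(\lambda)|^2=1+O(\lambda^2)$. Also $\alpha+M>2$. For $0<|x|<2^j\varepsilon$ we have $\tau\leq1+\pi$, and Lemma~\ref{lem:filter} and Assumption~\ref{as:beta} give, uniformly in $j$ and $x$,
\begin{align*}
2^{-j}|H_j(2^{-j}x)|^2&=|\hat\psi(x)|^2+O\big(\tau^2\omega(x)^2\big),\\
2^{-2jd}f(2^{-j}x)&=|x|^{-2d}\big(f^*(0)+O(\tau^\beta)\big).
\end{align*}
Multiplying, we get
\[
\big||g_j(x)|^2-|g(x)|^2\big|\leq C\tau^\beta(1+|x|)^{-2\delta}=C\,2^{-\beta j}(1+|x|)^{\beta-2\delta}.
\]
This also holds for $|x|\geq2^j\varepsilon$, where $g_j=0$ and $\tau\geq\varepsilon$. The last function is integrable. Since $2^{-2jd}\sigma_j^2=\int|g_j|^2+\|c_j\|^2$ and $\int|g|^2=f^*(0)\Kd$, the bound~\eqref{eq:bias} follows from~\eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By~\eqref{eq:regw}, $\hat d_n-d=\sum_{u=0}^\ell w_u\log Y_u$. By Lemma~\ref{lem:unbiased}, each $\sqrt N(Y_u-1)$ is bounded in probability, so $\log Y_u=Y_u-1+O_\Prob(1/N)$. A second application of the lemma gives the result.
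\end{proof}

\section{The wavelet Whittle estimator of the memory parameter}\label{sec:whittle}

Let $U=U(n)$ be an upper scale, $L<U\leq J$. The estimator $\tilde d_n$ of~\cite{MRTc} minimizes, over $d'\in\R$, the contrast
\begin{equation}\label{eq:contrast}
\log\Big(\sum_{j=L}^U2^{-2d'j}n_j\hat\sigma_j^2\Big)+2d'\log(2)\,\mathcal J,\qquad
\mathcal J\eqdef\frac{\sum_{j=L}^Uj\,n_j}{\sum_{j=L}^Un_j}.
\end{equation}
We shall see that the minimizer exists and is unique with probability tending to one. On the remaining event, $\tilde d_n$ may be defined arbitrarily.

For $\ell\in\{1,2,\dots,\infty\}$, let $p_u\eqdef2^{-u}/(2-2^{-\ell})$ for $0\leq u\leq\ell$ and $p_u\eqdef0$ for $u>\ell$. Let $\eta_\ell$ and $\kappa_\ell>0$ be the mean and variance of this distribution, and set
\begin{multline*}
\rho^2(d,\ell)\eqdef\frac{\pi}{(2-2^{-\ell})\,\kappa_\ell\,(\log(2)\Kd)^2}\\
\times\Big\{\mathrm I_0(d)+\frac2{\kappa_\ell}\sum_{v=1}^\ell\mathrm I_v(d)\,2^{(2d-1)v}
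\sum_{u=0}^{\ell-v}p_u(u-\eta_\ell)(u+v-\eta_\ell)\Big\}.
\end{multline*}
For $\ell=\infty$ the inner sum equals $\kappa_\infty=2$, so that
\[
\rho^2(d,\infty)=\frac{\pi}{(2\log(2)\Kd)^2}\Big\{\mathrm I_0(d)+2\sum_{v\geq1}\mathrm I_v(d)\,2^{(2d-1)v}\Big\}.
\]

\begin{theorem}\label{thm:whittle}
Let $X$ and $L$ be as in Theorem~\ref{thm:reg}, and suppose that $U-L\to\ell\in\{1,2,\dots,\infty\}$. Then
\[
\sqrt N\,(\tilde d_n-d)\cl\calN\big(0,\rho^2(d,\ell)\big).
\]
\end{theorem}

\begin{remark}
Theorem~5 of~\cite{RT} requires in addition that $LN^{-1/8}\to0$, a condition which comes from the consistency theorem of~\cite{MRTc}. We avoid both by reading the law of the estimator off the sign of a monotone score. This device is classical for $M$-estimators, see Huber~\cite{Hub}.
\end{remark}

\begin{proof}
Let $p_u(n)\eqdef n_{L+u}/\sum_{j=L}^Un_j$ for $0\leq u\leq U-L$, and $p_u(n)\eqdef0$ otherwise. Let
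\[
z_u(n)\eqdef L+u-\mathcal J=u-\sum_vv\,p_v(n).
\]
By~\eqref{eq:nj}, $p_u(n)\leq C2^{-u}$, and so $|z_u(n)|\leq C(1+u)$. By~\eqref{eq:nj} and dominated convergence, $p_u(n)\to p_u$ and $z_u(n)\to u-\eta_\ell$.

Write $d'=d+x/(2\log(2)\sqrt N)$. Up to a positive factor not depending on $x$, the exponential of~\eqref{eq:contrast} is $\sum_up_u(n)Y_u\rme^{-xz_u(n)/\sqrt N}$. Its derivative in $x$ is $-S_n(x)/N$, where
\[
S_n(x)\eqdef\sqrt N\sum_uw_u(n,x)\,Y_u,\qquad w_u(n,x)\eqdef p_u(n)z_u(n)\,\rme^{-xz_u(n)/\sqrt N}.
\]
Since $\sum_up_u(n)z_u(n)=0$,
\[
S_n(x)=\sqrt N\sum_uw_u(n,x)(Y_u-1)+\sum_up_u(n)z_u(n)\,\sqrt N\big(\rme^{-xz_u(n)/\sqrt N}-1\big).
\]
Fix $x$. For $u\leq U-L$ we have $|z_u(n)|\leq U-L\leq\log_2N$, because $1\leq n_U\leq N2^{L-U}$. The exponents therefore tend to $0$ uniformly in these $u$. Thus $|w_u(n,x)|\leq C_x(1+u)2^{-u}$ and $w_u(n,x)\to p_u(u-\eta_\ell)$, so Lemma~\ref{lem:unbiased} applies to the first sum. The terms of the second sum are bounded by $C_x(1+u)^22^{-u}$, so this sum tends to $-\kappa_\ell x$. Consequently
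\begin{equation}\label{eq:score}
S_n(x)\cl\kappa_\ell\,(Z-x),
\end{equation}
where $Z$ is centered normal with variance
\[
\kappa_\ell^{-2}\sum_{u,u'}p_up_{u'}(u-\eta_\ell)(u'-\eta_\ell)\mathbf V_{u,u'}=(2\log2)^2\rho^2(d,\ell).
\]
For this equality, group the terms according to $v=|u-u'|$ and note that, when $u+v\leq\ell$,
\[
p_{u+v}\mathbf V_{u,u+v}=\frac{4\pi\,2^{(2d-1)v}\,\mathrm I_v(d)}{(2-2^{-\ell})\,\Kd^2}.
\]

As $Y_u\geq0$, each term $w_u(n,x)Y_u$ is either identically zero or strictly decreasing in $x$. Taking $x$ large and positive, then large and negative, in~\eqref{eq:score} shows that $S_n$ changes sign with probability tending to one. On that event $S_n$ has a unique zero $x_n$, which gives the unique minimizer: $x_n=2\log(2)\sqrt N(\tilde d_n-d)$. Moreover $x_n\leq x$ if and only if $S_n(x)\leq0$. By~\eqref{eq:score}, for every $x$ with $\Prob(Z=x)=0$,
\[
\Prob\big(2\log(2)\sqrt N(\tilde d_n-d)\leq x\big)=\Prob(S_n(x)\leq0)+o(1)\to\Prob(Z\leq x).\qedhere
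\]
\end{proof}

\appendix

\section{Approximation of the wavelet filters}

We prove Lemma~\ref{lem:filter}. The argument is the standard one: the Strang--Fix conditions (see~\cite[Theorem~2.8.1]{Coh}) followed by Poisson summation.

By (W-3), $\hat\psi(x)=O(|x|^M)$ at the origin. With (W-2), this gives $|\hat\psi|\leq C\omega$.

Let $0\leq m<M$. The function $\sum_k(t-k)^m\phi(t-k)$ is $1$-periodic, and it is a polynomial by (W-4) and the binomial formula. It is therefore constant, and its Fourier coefficients $\int t^m\phi(t)\rme^{-2\pi\rmi pt}\,\rmd t$ vanish for $p\neq0$. In other words, $\hat\phi^{(m)}(2\pi p)=0$. Since $\hat\phi^{(M)}$ is bounded, Taylor's formula gives
\begin{equation}\label{eq:SF}
|\hat\phi(\lambda_p)|\leq C|\lambda|^M\qquad\text{for all }p\neq0 .
\end{equation}

As $\hat\psi$ is integrable, Fourier inversion yields
\[
h_{j,l}=\frac{2^{j/2}}{2\pi}\int_\R\hat\phi(\lambda)\,\overline{\hat\psi(2^j\lambda)}\,\rme^{\rmi\lambda l}\,\rmd\lambda .
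\]
Hence
\[
2^{-j/2}H_j(\lambda)=\sum_{p\in\Z}\hat\phi(\lambda_p)\,\overline{\hat\psi(2^j\lambda_p)},
\]
both sides being continuous periodic functions with the same Fourier coefficients. For $|\lambda|\leq\pi$ and $p\neq0$ we have $|\lambda_p|\geq\pi|p|$. By~\eqref{eq:SF} and (W-2), the terms with $p\neq0$ contribute at most $C|\lambda|^M2^{-j\alpha}\sum_{p\neq0}|p|^{-\alpha}$. For $\lambda=2^{-j}x$,
\[
|\lambda|^M2^{-j\alpha}=\{2^{-j}(1+|x|)\}^{\alpha+M}\omega(x),
\]
which proves~\eqref{eq:filter}. The last assertions of the lemma follow because $2^{-j}(1+|x|)\leq1+\pi$ and $\hat\phi$ is bounded and continuous with $\hat\phi(0)=1$. \qed

\end{document}
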